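\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\HH}{{\mathcal{H}}}
\newcommand{\tr}{{\mathrm{tr}}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Benedicks' theorem via Bessel's inequality]
{Benedicks' Theorem for the Weyl Transform via Bessel's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Vemuri proved that a nonzero integrable function which vanishes outside a
set of finite measure cannot have a Weyl transform of finite rank.  We give
a short proof, by applying Bessel's inequality to finitely many
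trigonometric polynomials on the line.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Uncertainty principles limit how small a function and its Fourier transform
can be at the same time.  In the theorem of Benedicks \cite{Benedicks} and
Amrein and Berthier \cite{AB}, a function counts as small if it vanishes
outside a set of finite measure, and the conclusion is that only the zero
function is small together with its Fourier transform.  The Weyl transform
takes functions to operators, and an operator counts as small if it has
finite rank.  This note gives an elementary proof of the resulting
uncertainty principle.

Write $\HH=L^2(\RR)$, with inner product linear in the first variable, and
write $\abs{E}$ for the Lebesgue measure of a set $E$.  The {\em Weyl
transform} assigns to $f\in L^1(\RR^2)$ the bounded operator
\begin{equation*}
(W(f)u)(t)=\iint f(x,y)e^{\pi i(xy+2yt)}u(t+x)\,dx\,dy, \qquad u\in\HH.
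\end{equation*}
The result to be proved is due to Vemuri \cite{V1}.

\begin{thm}\label{T:main}
Let $f\in L^1(\RR^2)$.  Suppose that $W(f)$ has finite rank and that
$\abs{\{f\ne0\}}<\infty$.  Then $f=0$ almost everywhere.
\end{thm}

The operator $W(f)$ is the integral of $f$ against the unitary operators
\begin{equation*}
(\rho(x,y)u)(t)=e^{\pi i(xy+2yt)}u(t+x),
\end{equation*}
which come from the Schr\"odinger representation of the Heisenberg group.
In the opposite direction, a bounded finite rank operator $X$ has the
{\em Fourier-Wigner transform}
\begin{equation*}
\alpha(X)(x,y)=\tr(X\rho(x,y)^*).
\end{equation*}
When $W(f)$ has finite rank, $f=\alpha(W(f))$ almost everywhere; we include
a proof of this standard fact in Lemma \ref{L:inversion}.  So Theorem
\ref{T:main} follows from its operator form, which is also stated in
\cite{V1}.

\begin{thm}\label{T:operator}
Every nonzero bounded finite rank operator $X$ on $\HH$ satisfies
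$\abs{\{\alpha(X)\ne0\}}=\infty$.
\end{thm}

The rank one case is due to Jaming \cite{Jaming}, Janssen \cite{Janssen} and
Wilczok \cite{Wilczok}, and the case of compactly supported $f$ to Narayanan
and Ratnakumar \cite{NR}.  Vemuri's two proofs \cite{V1,V2} periodize $X$
over a lattice and invoke Linnell's theorem \cite{Linnell} on time-frequency
shifts.  Ghosh and Srivastava \cite[Section 6]{GS} gave a shorter proof by
the method of Amrein and Berthier (see \cite{AL,Hogan} for related results
on unimodular groups).  They bound the dimension of the intersection of the
ranges of two projections by computing the Hilbert-Schmidt norm of their
product.  To violate the bound, they choose twisted translates one after
another, using a measure theoretic lemma from \cite{AB} to make each one
enlarge the support by a small but positive amount.

We keep the idea, from \cite{AB}, of fitting too many independent translates
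into a set of bounded measure.  We also use the fact that translates along a
line are automatically independent, however close together they are.  That
fact goes back to Edgar and Rosenblatt \cite{ER}.  Green and Mitkovski
\cite[Theorem 3]{GM} combined it with continuity of translation and
compactness of Toeplitz operators in a setting which includes the rank one
case; theirs is the closest argument to ours that we know.  The
simplification here is to carry out the whole count in one weighted space
$L^2(\RR,\omega\,dt)$ of scalar functions, whatever the rank.  There the
translates become $n$ exponentials, their independence is evident, and the
dimension bound is Bessel's inequality.  No pair of projections, compactness
argument or inductive choice of translates is needed, and neither is any
theory of the Heisenberg group or of the Weyl transform.  Apart from basic
integration and Hilbert space geometry, we use only Fourier inversion and
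Plancherel's theorem on $\RR$, and continuity of translation in $L^1$.

\section{The kernel realization}\label{S:kernel}

Let $X$ be a bounded operator on $\HH$ of finite rank $r$.  Choose an
orthonormal basis $\psi_1,\dots,\psi_r$ of $(\ker X)^\perp$ and put
$\phi_l=X\psi_l$, so that $Xu=\sum_l\ip{u}{\psi_l}\phi_l$.  Fix Borel
representatives of these functions, and define
\begin{equation*}
k(x,t)=\sum_{l=1}^r\phi_l(t)\overline{\psi_l(t+x)},
\qquad
\omega(t)=\sum_{l=1}^r\abs{\phi_l(t)}^2.
\end{equation*}
Then $(Xu)(t)=\int k(x,t)u(t+x)\,dx$.  The function $\omega$ is integrable,
and so is $k(x,\cdot)$ for every $x$.  Put
\begin{equation*}
F(x,y)=\int k(x,t)e^{-2\pi iyt}\,dt.
\end{equation*}
This is the Fourier-Wigner transform up to a phase:
\begin{equation}\label{E:alpha}
\alpha(X)(x,y)=\sum_{l=1}^r\ip{\phi_l}{\rho(x,y)\psi_l}=e^{-\pi ixy}F(x,y).
\end{equation}
Note that $k(x,t)=0$ whenever $\omega(t)=0$.  At such $t$, quotients by
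$\omega(t)$ are to be read as $0$.

\begin{lem}\label{L:size}
For every $t$ and every $x$, respectively,
\begin{equation*}
\int\abs{k(x,t)}^2\,dx=\omega(t),
\qquad
\int\frac{\abs{k(x,t)}^2}{\omega(t)}\,dt\le r.
\end{equation*}
\end{lem}

\begin{proof}
The equality holds because the $\psi_l$ are orthonormal.  The inequality
follows from the Cauchy-Schwarz bound
$\abs{k(x,t)}^2\le\omega(t)\sum_l\abs{\psi_l(t+x)}^2$.
\end{proof}

The next lemma serves only to deduce Theorem \ref{T:main} from Theorem
\ref{T:operator}.

\begin{lem}\label{L:inversion}
If $X=W(f)$ with $f\in L^1(\RR^2)$, then $f=\alpha(X)$ almost everywhere.
\end{lem}

\begin{proof}
Let $k'(x,t)=\int e^{\pi ixy}f(x,y)e^{2\pi iyt}\,dy$.  Apply $X=W(f)$ to the
indicator functions of the countably many intervals with rational endpoints.
This shows that, for almost every $t$, the locally integrable functions
$k(\cdot,t)$ and $k'(\cdot,t)$ have the same integral over every interval
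with endpoints in $\QQ-t$.  Hence $k=k'$ almost everywhere.  For almost
every $x$, therefore, the integrable function $y\mapsto e^{\pi ixy}f(x,y)$
has the integrable inverse Fourier transform $k(x,\cdot)$.  Fourier
inversion gives $e^{\pi ixy}f(x,y)=F(x,y)$ almost everywhere, and
\eqref{E:alpha} finishes the proof.
\end{proof}

\section{The counting argument}\label{S:count}

\begin{proof}[Proof of Theorem \ref{T:operator}]
Let $X\ne0$ have rank $r$, and suppose that the set
$B=\{\alpha(X)\ne0\}=\{F\ne0\}$ has finite measure.  Fix an integer $n\ge1$.
For $\delta>0$, put
\begin{equation*}
B_\delta=\bigcup_{m=1}^{n}\bigl(B+(0,m\delta)\bigr).
\end{equation*}

A nonzero trigonometric polynomial has at most countably many zeros, and
$0<\int\omega<\infty$.  So the exponentials $e^{2\pi im\delta t}$,
$1\le m\le n$, are linearly independent elements of $L^2(\RR,\omega\,dt)$.
Let $p_1,\dots,p_n$ be an orthonormal basis of their span, and put
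\begin{equation*}
F_j(x,y)=\int p_j(t)k(x,t)e^{-2\pi iyt}\,dt.
\end{equation*}
Each $F_j$ is a linear combination of the translates $F(x,y-m\delta)$, so it
vanishes outside $B_\delta$.  By Plancherel's theorem in $t$ and Lemma
\ref{L:size},
\begin{equation}\label{E:plancherel}
\iint\abs{F_j}^2\,dy\,dx
=\iint\abs{p_j(t)k(x,t)}^2\,dt\,dx
=\int\abs{p_j}^2\omega\,dt=1.
\end{equation}
On the other hand, $F_j(x,y)$ is the inner product in $L^2(\RR,\omega\,dt)$
of $p_j$ with the function
$t\mapsto e^{2\pi iyt}\,\overline{k(x,t)}/\omega(t)$, whose squared norm is
at most $r$ by Lemma \ref{L:size}.  Bessel's inequality gives
\begin{equation}\label{E:bessel}
\sum_{j=1}^n\abs{F_j(x,y)}^2\le r \qquad\text{for all $(x,y)\in\RR^2$}.
\end{equation}
Integrating \eqref{E:bessel} over $B_\delta$ and using \eqref{E:plancherel},
we obtain
\begin{equation*}
n\le r\abs{B_\delta}
\le r\abs{B}+r\sum_{m=1}^n\norm{1_{B+(0,m\delta)}-1_B}_{L^1(\RR^2)}.
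\end{equation*}
As $\delta\to0$, the last sum tends to $0$, by continuity of translation in
$L^1$.  Thus $n\le r\abs{B}$ for every $n$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $X=W(f)$.  By Lemma \ref{L:inversion}, $\alpha(X)=f$ almost everywhere,
so $X=0$ by Theorem \ref{T:operator}.  Hence $f=\alpha(X)=0$ almost
everywhere.
\end{proof}

\begin{rem}
The same proof gives both theorems for $\HH=L^2(\RR^d)$ and functions on
$\RR^{2d}$.  Use boxes in place of intervals in Lemma \ref{L:inversion}, and
use the exponentials $e^{2\pi im\delta t_1}$, which translate $F$ in the
variable $y_1$.
\end{rem}

\end{document}
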